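\documentclass[a4paper, 11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\W}{\mathscr{W}}
\newcommand{\V}{\widehat{V}}

\begin{document}

\title[A direct comparison of $\mathscr{W}$-entropy and reduced volume]{A direct comparison of $\mathscr{W}$-entropy and reduced volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G. Xu proved that on a Type I $\kappa$-solution of the Ricci flow with nonnegative curvature operator, $\W$-entropy and Nash entropy both converge to the logarithm of the asymptotic reduced volume. His proof and its later extensions pass to a blow-down limit, which is a shrinking soliton. We give a short proof which stays on the given flow and uses neither a compactness theorem nor scale-invariant Gaussian bounds. It applies to every complete ancient solution whose curvature is bounded on compact time intervals.
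\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{section 1}

An ancient solution of Hamilton's Ricci flow \cite{Ham} becomes, when time is reversed, a solution $(M^n, g(t))_{t\in[0,\infty)}$ of the backward Ricci flow
\begin{equation*}
\frac{\partial}{\partial t}g_{ij}= 2R_{ij}.
\end{equation*}
We always take $M^n$ connected and $g(t)$ complete, and we fix a point $y\in M^n$. The distance, volume element and scalar curvature of $g(t)$ are written $d(\cdot,\cdot,t)$, $d\mu_t$ and $R$. In an integral against $d\mu_t$, all functions are evaluated at time $t$. We put $b_+=\max\{b,0\}$.

The quantities to be compared go back to Perelman \cite{Pere}.

\begin{definition}
The \textbf{conjugate heat kernel} $H=(4\pi t)^{-\frac n2}e^{-f}$ is the minimal positive solution of $\partial_tH=\Delta H-RH$ which tends to $\delta_y$ as $t\to0$. Its \textbf{$\W$-entropy} and \textbf{Nash entropy} are
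\begin{equation*}
\W(t)=\int_{M}\Big[t\big(|\nabla f|^2+R\big)+f-n\Big]H\,d\mu_t,\qquad N(t)=\int_M fH\,d\mu_t-\frac n2 .
\end{equation*}
\end{definition}

\begin{definition}
The \textbf{reduced distance} from $(y,0)$ is
\begin{equation}\label{ell}
\ell(x,t)=\frac1{2\sqrt t}\inf_\gamma\int_0^t\sqrt s\,\Big(R(\gamma(s),s)+|\gamma'(s)|^2_{g(s)}\Big)ds,
\end{equation}
where $\gamma$ runs over curves with $\gamma(0)=y$ and $\gamma(t)=x$. With $K=(4\pi t)^{-\frac n2}e^{-\ell}$, the \textbf{reduced volume} and its limit are
\begin{equation*}
\V(t)=\int_MK\,d\mu_t,\qquad \V_\infty=\lim_{t\to\infty}\V(t).
\end{equation*}
\end{definition}

For the heat kernel of a fixed metric with $Rc\geq0$ and maximal volume growth, L. Ni showed that the analogous entropies tend to the logarithm of the asymptotic volume ratio, and he asked for a Ricci flow version (see \cite{Ni} and the introduction of \cite{Xu}). Xu's answer is the following.

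\begin{theorem}[\cite{Xu}]\label{thm Xu}
Suppose that the backward Ricci flow $(M^n,g(t))_{t\in[0,\infty)}$ is non-flat and $\kappa$-noncollapsed at all scales, with $Rm\geq0$ and $|Rm|\leq \frac{C_1}{1+t}$. Then for every $y\in M^n$,
\begin{equation}\label{main}
\lim_{t\to\infty}\W(t)=\lim_{t\to\infty}N(t)=\ln\V_\infty .
\end{equation}
\end{theorem}

Y. Zhang \cite{YZ2} extended (\ref{main}) to $\kappa$-solutions with bounded nonnegative curvature operator, and raised the question of its validity under more general assumptions. Ma and Zhang \cite{MZ} weakened the curvature conditions. Chan, Ma and Zhang \cite{CMZ} proved (\ref{main}) when the curvature is bounded on compact time intervals and a smooth asymptotic shrinker exists.

These proofs have a common plan. One extracts a blow-down limit, on which $f$ and $\ell$ converge to two soliton potentials. One shows that no mass or entropy is lost in the limit, using Gaussian bounds for $H$ whose constants do not depend on $t$. Finally one compares the normalizations of the two potentials. We use none of these steps, and prove the following statement, which contains Theorem \ref{thm Xu}.

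\begin{theorem}\label{thm main}
Let $(M^n,g(t))_{t\in[0,\infty)}$ be a complete backward Ricci flow such that
\begin{equation}\label{bdd}
\sup_{M\times[0,T]}|Rm|<\infty\qquad\text{for every }T>0 .
\end{equation}
Then (\ref{main}) holds for every $y\in M^n$, with the convention $\ln0=-\infty$.
\end{theorem}

We are not aware of an earlier proof in this generality. One half of (\ref{main}) is the inequality $N(t)\leq\ln\V(t)$, which follows at each time from Jensen's inequality. For the other half we use Perelman's Harnack quantity $w$, whose mean with respect to $H\,d\mu_t$ is $\W(t)$. The gradient estimate for the heat equation shows that, for large $t$, the function $w$ hardly exceeds $\lim\W$, in an integral sense. Along a minimizing $\mathcal L$-geodesic, $f-\ell=\ln(K/H)$ is at most a time average of $w$. Integration over all these geodesics gives $\ln\V_\infty\leq\lim\W$.

The background we need is stated in Lemmas \ref{lem heat}, \ref{lem ell}, \ref{lem w} and \ref{lem Jac}. It consists of Perelman's basic formulas and standard facts about the heat equation. Each of these lemmas concerns a flow with bounded curvature on a finite time interval, and gives no information on limits as $t\to\infty$. The sources of the individual arguments are indicated in Remarks \ref{rem 2}, \ref{rem 3} and \ref{rem 4}.

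Section \ref{section 2} contains the bound $N\leq\ln\V$, and Section \ref{section 3} the estimate of $w$. In Section \ref{section 4} we integrate along $\mathcal L$-geodesics and finish the proof.

\section{An upper bound of Nash entropy by reduced volume}\label{section 2}

From now on the flow satisfies (\ref{bdd}). Then $H\,d\mu_t$ is a probability measure \cite[Lemma 5.1]{CTY}. Since the solution is ancient, $R\geq0$ by \cite[Corollary 2.5]{Chen}, and so $\ell\geq0$. By Shi's estimates, all derivatives of the curvature are bounded on each $M\times[0,T]$. There is also a smooth proper function $\rho\colon M\to[0,\infty)$ with
\begin{equation}\label{rho}
|\nabla\rho|+|\Delta\rho|\leq C(T)\qquad\text{on }M\times[0,T];
\end{equation}
see the proof of Lemma 4.1 in \cite{CTY}.

Our test functions are solutions of the heat equation, which in backward time reads $\partial_tu+\Delta u=0$.

\begin{lemma}\label{lem heat}
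Let $T>0$ and $0\leq\phi\in C_c^\infty(M)$. Let $u$ be the bounded solution of $\partial_tu+\Delta u=0$ on $M\times[0,T]$ with $u(\cdot,T)=\phi$. Then
\begin{enumerate}
\item[(a)] $0\leq u\leq\max\phi$, and $u(x,t)\to0$ as $x\to\infty$, uniformly in $t$;
\item[(b)] $u(y,0)=\int_M\phi H\,d\mu_T$;
\item[(c)] $|\nabla u|\leq(T-t)^{-\frac12}\max\phi$ for $t<T$.
\end{enumerate}
\end{lemma}

Here (a) is the maximum principle, with $Ce^{C(T-t)-\rho}$ as a barrier, and (b) is the representation formula. Part (c) follows from Q. S. Zhang's estimate $(T-t)|\nabla u|^2\leq u^2\ln(\max\phi/u)$; see \cite{QZ}, and \cite[Lemma 2.4]{YZ1} for complete flows with bounded curvature.

\begin{lemma}[Section 7.1 of \cite{Pere}; see also Chapter 7 of \cite{RFG}]\label{lem ell}
The function $\ell$ is continuous on $M\times(0,\infty)$, and $(\partial_t+\Delta)(t\ell)\leq\frac n2$ in the barrier sense.
\end{lemma}

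\begin{prop}\label{prop Nash}
For every $T>0$ we have $N(T)\leq\ln\V(T)$.
\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{mean}
\int_M\ell H\,d\mu_T\leq\frac n2 .
\end{equation}
Take $c>\frac n2$ and $\phi\in C_c^\infty(M)$ with $0\leq\phi\leq T\ell(\cdot,T)$. Let $u$ be as in Lemma \ref{lem heat}, and put
\[
F=t\ell+c(T-t)-u .
\]
Then $F(\cdot,T)\geq0$ and $F\geq-u$. If $F$ were negative somewhere on $M\times[s,T]$ with $s>0$, then by Lemma \ref{lem heat}(a) it would attain its minimum over this set, at a time less than $T$. Every smooth upper barrier $\tilde F$ at that point would satisfy $\partial_t\tilde F\geq0$ and $\Delta\tilde F\geq0$ there. This is impossible, since $(\partial_t+\Delta)F\leq\frac n2-c<0$ in the barrier sense. Hence $F\geq0$ on $M\times(0,T]$.

The constant curve in (\ref{ell}) shows that $\ell(y,t)\to0$ as $t\to0$. Letting $t\to0$ in $F(y,t)\geq0$, we obtain
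\[
\int_M\phi H\,d\mu_T=u(y,0)\leq cT .
\]
Taking the supremum over $\phi$ and letting $c\to\frac n2$ gives (\ref{mean}).

Now (\ref{mean}) and Jensen's inequality yield
\[
N(T)\leq\int_M(f-\ell)H\,d\mu_T\leq\ln\int_Me^{f-\ell}H\,d\mu_T=\ln\V(T). \qedhere
\]
\end{proof}

\begin{remark}\label{rem 2}
Inequality (\ref{mean}) is an averaged form of Perelman's bound $\min\ell(\cdot,T)\leq\frac n2$, and is proved by the same maximum principle. Formally it is also a limiting case of Topping's monotonicity for $\mathcal L$-optimal transportation \cite{Top}.
\end{remark}

\section{Perelman's Harnack quantity at large time}\label{section 3}

In this section we study the function
\begin{equation}\label{w}
w=t\big(2\Delta f-|\nabla f|^2+R\big)+f-n=t\big(2\partial_tf+|\nabla f|^2-R\big)+f .
\end{equation}
The two expressions agree because $\partial_tf=\Delta f-|\nabla f|^2+R-\frac n{2t}$.

\begin{lemma}[Sections 3, 5 and 9 of \cite{Pere}]\label{lem w}
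For $t>0$ the following hold.
\begin{enumerate}
\item[(a)] $(\partial_t-\Delta+R)(wH)=-2t\big|Rc+\nabla^2f-\frac g{2t}\big|^2H\leq0$.
\item[(b)] $w\leq0$ and $f\leq\ell$.
\item[(c)] $\W(t)=\int_MwH\,d\mu_t$ is finite and non-increasing, and $N(t)=\frac1t\int_0^t\W(s)\,ds$.
\end{enumerate}
\end{lemma}

Part (a) is a local computation. For noncompact $M$, see \cite[Section 7]{CTY} and \cite[Section 2.3]{CMZ} for (b), and \cite[Section 2]{YZ1} and \cite[Section 1]{MZ} for (c).

For $a\in\mathbb R$ define
\[
E_a(t)=\int_M(w-a)_+H\,d\mu_t .
\]
Since $w\leq0$, we have $0\leq E_a\leq|a|$.

\begin{prop}\label{prop w}
If $a>\lim_{t\to\infty}\W(t)$, then $\lim_{T\to\infty}E_a(T)=0$.
\end{prop}

\begin{proof}
Fix $s>0$ with $\W(s)<a$, and put $z=(w-a)H$. By Lemma \ref{lem w}, for $s\leq t\leq T$,
\[
\partial_tz+Rz\leq\Delta z,\qquad \int_Mz\,d\mu_s<0,\qquad \int_M|z|\,d\mu_t\leq|\W(T)|+|a| .
\]
Take $T>s$ and $\phi\in C_c^\infty(M)$ with $0\leq\phi\leq1$, and let $u$ be as in Lemma \ref{lem heat}.

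Let $\eta=\chi(\rho/r)$, where $r\geq1$ and $\chi\colon\mathbb R\to[0,1]$ is smooth, compactly supported, and equal to $1$ on $[0,1]$. Using $\partial_td\mu_t=R\,d\mu_t$, (\ref{rho}) and Lemma \ref{lem heat}(c), we get
\begin{align*}
\frac d{dt}\int_M\eta uz\,d\mu_t&\leq\int_M\eta\,(u\Delta z-z\Delta u)\,d\mu_t\\
&=\int_M\big(u\Delta\eta+2\langle\nabla\eta,\nabla u\rangle\big)z\,d\mu_t\leq\frac Cr\Big(1+\frac1{\sqrt{T-t}}\Big),
\end{align*}
where $C$ does not depend on $r$ or on $t\in[s,T)$. Integrating over $[s,T]$ and letting $r\to\infty$ gives
\begin{equation}\label{dual}
\int_M\phi z\,d\mu_T\leq\int_Muz\,d\mu_s .
\end{equation}

Since $u(y,s)\geq0$ and $\int_Mz\,d\mu_s<0$, the right side of (\ref{dual}) is at most
\[
\int_M\big(u-u(y,s)\big)z\,d\mu_s\leq\int_M\min\Big\{1,\frac{d(\cdot,y,s)}{\sqrt{T-s}}\Big\}|z|\,d\mu_s ,
\]
where we used Lemma \ref{lem heat}(a) and (c). The last integral does not involve $\phi$, and the supremum over $\phi$ of the left side of (\ref{dual}) is $\int_Mz_+\,d\mu_T=E_a(T)$. Therefore
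\[
E_a(T)\leq\int_M\min\Big\{1,\frac{d(\cdot,y,s)}{\sqrt{T-s}}\Big\}|z|\,d\mu_s .
\]
As $s$ is fixed, the right side tends to $0$ when $T\to\infty$, by dominated convergence.
\end{proof}

\begin{remark}\label{rem 3}
Pairing $wH$ with a solution of the heat equation is Perelman's device for proving $w\leq0$. Gradient estimates for the heat equation were used in \cite{YZ1} and \cite{MZ} to show that the limit of the entropy does not depend on the base point. For flows with bounded and almost constant Nash entropy, a quantitative $L^1$ almost constancy of $w$ appears in Bamler's work \cite{Bam}.
\end{remark}

\section{An upper bound of reduced volume and the equality of the limits}\label{section 4}

We now transfer the estimate of $w$ to $f-\ell$. The tool is the pointwise form of the monotonicity of reduced volume.

\begin{lemma}[Section 7.1 of \cite{Pere}; see also Sections 2 and 4 of \cite{Ye}]\label{lem Jac}
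Let $\gamma_\xi$ be the $\mathcal L$-geodesic with $\gamma_\xi(0)=y$ and $\lim_{t\to0}\sqrt t\,\gamma_\xi'(t)=\xi$. For each $T>0$ there is an open set $\Omega\subset T_yM$ with the following properties.
\begin{enumerate}
\item[(a)] For $\xi\in\Omega$ and $0<t\leq T$, the curve $\gamma_\xi|_{[0,t]}$ attains the infimum in (\ref{ell}).
\item[(b)] For $0<t\leq T$, the map $\xi\mapsto\gamma_\xi(t)$ is a diffeomorphism from $\Omega$ onto an open subset of $M$. For $t=T$ the complement of this subset has measure zero.
\item[(c)] If $J(\xi,t)\,d\xi$ is the pull-back of $K\,d\mu_t$ by this map, then $J(\xi,t)$ is non-increasing in $t\in(0,T]$.
\end{enumerate}
\end{lemma}

\begin{prop}\label{prop V}
For every $a\in\mathbb R$ and $T>0$,
\begin{equation}\label{V}
\V(T)\leq e^a+\frac1{2\sqrt T}\int_0^TE_a(t)\,\frac{dt}{\sqrt t}.
\end{equation}
\end{prop}

\begin{proof}
Put $h=f-\ell-a$, and let $\gamma=\gamma_\xi$ with $\xi\in\Omega$. By Lemma \ref{lem Jac}(a), the derivative of $2\sqrt t\,\ell(\gamma(t),t)$ is $\sqrt t\,(R+|\gamma'|^2)$. With the second expression in (\ref{w}), this gives
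\begin{align}
\frac d{dt}\Big[2\sqrt t\,h(\gamma(t),t)\Big]&=\frac{f-a}{\sqrt t}+\sqrt t\,\Big(2\partial_tf+2\langle\nabla f,\gamma'\rangle-R-|\gamma'|^2\Big)\nonumber\\
&=\frac{w-a}{\sqrt t}-\sqrt t\,|\nabla f-\gamma'|^2\leq\frac{(w-a)_+}{\sqrt t}.\label{path}
\end{align}
Integrate over $[s,T]$. By Lemma \ref{lem w}(b) we have $2\sqrt s\,h(\gamma(s),s)\leq2\sqrt s\,|a|$, so letting $s\to0$ yields
\begin{equation}\label{h}
h_+(\gamma_\xi(T),T)\leq\frac1{2\sqrt T}\int_0^T(w-a)_+(\gamma_\xi(t),t)\,\frac{dt}{\sqrt t}.
\end{equation}
We may write $h_+$ in place of $h$ because the right side is nonnegative.

By Lemma \ref{lem Jac}(c) and (b), for $0<t\leq T$,
\[
\int_\Omega(w-a)_+(\gamma_\xi(t),t)\,J(\xi,T)\,d\xi\leq\int_\Omega(w-a)_+(\gamma_\xi(t),t)\,J(\xi,t)\,d\xi\leq E_a(t).
\]
Hence, integrating (\ref{h}) against $J(\xi,T)\,d\xi$ and using Tonelli's theorem,
\[
\int_Mh_+K\,d\mu_T\leq\frac1{2\sqrt T}\int_0^TE_a(t)\,\frac{dt}{\sqrt t}.
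\]
Finally $K-e^aH=(1-e^{-h})K\leq h_+K$, so the left side is at least $\V(T)-e^a$.
\end{proof}

\begin{remark}\label{rem 4}
The computation (\ref{path}) is the one behind Corollaries 9.4 and 9.5 of \cite{Pere}, where $w\leq0$ is used to deduce $f\leq\ell$. Here the term $w$ is kept, and is averaged over all minimizing $\mathcal L$-geodesics.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm main}]
By Lemma \ref{lem w}(c), $\W(t)$ has a limit $\W_\infty\in[-\infty,0]$, and its time average $N(t)$ has the same limit. Proposition \ref{prop Nash} gives $\W_\infty\leq\ln\V_\infty$.

Conversely, let $a>\W_\infty$ be a real number. The last term of (\ref{V}) equals $\int_0^1E_a(\sigma^2T)\,d\sigma$. It tends to $0$ as $T\to\infty$, by Proposition \ref{prop w} and the bound $E_a\leq|a|$. Thus $\V_\infty\leq e^a$, and letting $a$ decrease to $\W_\infty$ gives $\ln\V_\infty\leq\W_\infty$.
\end{proof}

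The Type I bound implies (\ref{bdd}), so Theorem \ref{thm Xu} follows.

\end{document}
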